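# Exact Covariant Tensor Amplitudes in Time Sublinear in the Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The `qft++` package evaluates covariant tensor expressions at a cost that is exponential in the spins. Methods based on sums over spin projections need about $J^2$ operations for a general cascade with spins of order $J$. It is shown here that an expression with any fixed pattern of contractions can be obtained from a product of $O(J)$ matrices whose dimension is independent of the spins. It can therefore be evaluated exactly, at every kinematic point, in $O(\sqrt J\log J)$ arithmetic operations. For rational momenta the number of bit operations is linear in $J$ up to logarithms, which is optimal. The same bounds hold for spin-summed intensities and for every fixed $3nj$ symbol. The implied constants are exponential in the size of the pattern.

## 1. Introduction

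Amplitudes for particles with spin are commonly written as contractions of Rarita–Schwinger wave functions, projection operators and orbital angular momentum tensors [1,2]. A partial wave analysis needs their numerical values for every event. Williams's `qft++` package [3] supplies these values for arbitrary spins by storing the tensors and looping over their indices. A wave function of integral spin $J$ has $4^J$ components and its projection operator has $4^{2J}$, so the cost is exponential in $J$.

This growth can be avoided by summing over spin projections, as in the helicity formalism [4,5]. Covariant orbital–spin amplitudes for arbitrary spin, and their relation to that formalism, have been worked out in [6–8]. A vertex joining three spins of order $J$ is then a double sum with about $J^2$ terms. The fast Clebsch–Gordan product of Xie *et al.* [9] speeds up many couplings taken together, but takes $O(J^2\log^2J)$ operations for a given pair of spins. We know of no published exact method that is subquadratic in $J$ for general cascades.

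This paper lowers the exponent from $2$ to $1/2$ for every fixed pattern of contractions, including patterns with closed cycles. The spins, orbital angular momenta and spin projections may vary independently, and no condition is placed on the kinematics.

Several ingredients are borrowed. The description of spin states by polynomials is due to Schwinger and Bargmann [10]. Generating functions for spin networks are studied in [11,12], and [11] obtains recurrences when all spins are scaled along a fixed ray. The closest algorithmic idea is Harvey's deformation recurrence [13], introduced for counting points over finite fields. It finds coefficients of a power of any polynomial by starting from a sum of pure powers. Spin projectors contain inverse binomial coefficients and do not directly fit that setting. The additional steps taken here are to write each projector as a coefficient of a logarithm and to extend the deformation recurrence to such logarithms.

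The result is asymptotic in $J$. Its constants are large, it has not been implemented, and no speedup is claimed at the spins of present experiments.

## 2. Overview

The method never stores a tensor of high rank. Each one is treated as a coefficient of a tensor power, because tensor powers are easy to contract: joining $k$ indices of $p^{\otimes r}$ to $k$ indices of $p'^{\otimes r'}$ gives the factor $(p\cdot p')^k$. Throughout, $[y^\kappa]\Phi$ denotes the coefficient of $y^\kappa$ in a formal power series $\Phi$.

A *frame* consists of two spinors $u_\pm$ and three four-vectors $\epsilon_\pm,\epsilon_0$, with arbitrary complex components. For $z=(z_1,z_2)$, set

$$
u(z)=z_1u_++z_2u_-,\qquad
\epsilon(z)=z_1^2\epsilon_++\sqrt2\,z_1z_2\epsilon_0+z_2^2\epsilon_- .
\tag{1}
$$

Given integers $\rho,r\ge0$, let $N=\rho+2r$ and define tensors $\psi_0,\dots,\psi_N$ by

$$
\Psi(z)=u(z)^{\otimes\rho}\otimes\epsilon(z)^{\otimes r}
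=\sum_{a=0}^N\binom Na^{1/2}z_1^az_2^{N-a}\,\psi_a .
\tag{2}
$$

Each $\psi_a$ has a symmetric set of $\rho$ spinor indices and a symmetric set of $r$ Lorentz indices. Section 4 identifies it as the wave function with spin $j=N/2$ and projection $m=a-j$.

A *diagram* is a complete contraction of objects of four kinds:

- **Wave functions** $\psi_a$.
- **Projectors** $P=\sum_a\psi_a\otimes\psi'_a$, where the $\psi'_a$ come from a second frame and have the same $N$.
- **Tensor powers** $p^{\otimes r}$ of a four-vector.
- **Small tensors**, which are arbitrary arrays with at most four indices, each taking at most four values.

An index of a small tensor may be contracted with any other index. All remaining contractions are collected into *bundles*. A bundle of multiplicity $k$ joins $k$ indices from one symmetric set to $k$ indices from another, or from the same set. Every pair in the bundle is contracted with the same bilinear form, usually the metric.

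The *size* $n$ of a diagram is the number of its objects and bundles. A bundle counts once, whatever its multiplicity. The number $J\ge2$ bounds all spins and the ranks of all tensor powers. The *data* are the components of $u_\pm$, $\epsilon_\pm$ and $\sqrt2\epsilon_0$ in each frame, together with the vectors $p$, the bilinear forms and the small tensors.

Let $\mathcal A$ be the value of the diagram. To avoid square roots, define

$$
\hat{\mathcal A}=\mathcal A\prod_{\text{wave functions}}\binom Na^{1/2}.
$$

The product of the binomials is computed within each of the bounds below, so $\mathcal A$ follows from $\hat{\mathcal A}$ by taking a square root.

**Theorem.** *Consider a diagram of size $n$, with spins and ranks at most $J$ and arbitrary complex data.*

*(a) $\hat{\mathcal A}$ can be computed in $2^{O(n)}J$ arithmetic operations while storing $2^{O(n)}$ numbers.*

*(b) $\hat{\mathcal A}$ can be computed in $2^{O(n)}\sqrt J\log J$ arithmetic operations.*

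*(c) The values of $\hat{\mathcal A}$ for all spin projections of one chosen wave function can be computed together in $2^{O(n)}J\log^2J$ arithmetic operations.*

*(d) Suppose the data are integer combinations of products of $\sqrt{d_1},\dots,\sqrt{d_s}$, divided by a common integer $\delta$. Suppose these integer coefficients, the integers $d_i$ and $\delta$ have at most $B\ge\log_2J$ bits. Then $\hat{\mathcal A}$ can be computed exactly, in the same form, in $2^{O(n+s)}JB\log^2(JB)$ bit operations.*

The implied constants are absolute, and the counts include all spin-dependent preparation. The roots of unity used by fast Fourier transforms in (b) and (c) are taken as given. The algorithms never divide by a quantity that depends on the kinematics, so thresholds and collinear configurations need no special treatment.

## 3. Basic Operations

Two operations replace the loops over tensor indices. The first is a structured matrix product. The second is the extraction of one coefficient from a power series, which will be reduced to the first.

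### 3.1 Matrix Operations

A *matrix factorial* of dimension $R$ and length $K$ is a product

$$
M(K)\cdots M(2)M(1),\qquad M(k)=M_0+kM_1,
$$

of $R\times R$ matrices. The ordinary factorial is the case $R=1$, $M(k)=k$. The following facts are standard.

- **(F1)** Applying the factors to a vector one at a time takes $O(R^2K)$ operations and $O(R^2)$ storage.
- **(F2)** Over $\mathbb C$, the product can be applied to a vector in $O(R^3\sqrt K\log K)$ operations, with no division that depends on the matrix entries. This is the algorithm of Chudnovsky and Chudnovsky [14], as improved by Bostan, Gaudry and Schost [15].
- **(F3)** If the entries are polynomials of degree at most $d$ in one indeterminate, a balanced product tree takes $O(R^3Kd\log^2(Kd))$ operations.
- **(F4)** If the entries of every $M(k)$ are integers of at most $\beta\ge\log_2R$ bits, the same tree takes $O(R^3K\beta\log^2(K\beta))$ bit operations.

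For (F3) and (F4), a product of $l$ consecutive factors has entries of degree at most $ld$, or of $O(l\beta)$ bits. The tree has $O(\log K)$ levels, and polynomials or integers of length $L$ can be multiplied in $O(L\log L)$ steps [16].

### 3.2 Coefficient Operations

Let $y=(y_1,\dots,y_D)$ with $D\ge1$. For a set $T\subseteq\{1,\dots,D\}$, write

$$
\Lambda_T=\prod_{i\in T}\log(1+y_i).
$$

**Lemma 1.** *Fix $q\ge1$. Let $F$ and $W$ be polynomials in $y$, with $F(0)=0$ and $\deg F\le q$. Let $I\subseteq\{1,\dots,D\}$ and $\kappa\in\mathbb N^D$, and put*

$$
K=|\kappa|+1,\qquad h=\max\{q(D+1),\deg W\},\qquad R=1+2^{|I|}\binom{h+D}{D}.
$$

*There are $R\times R$ matrices $M_0,M_1$ and a vector $v_0$ such that*

$$
K!\,[y^\kappa]\,W\Lambda_I\,e^F
$$

*is the last component of $M(K)\cdots M(1)v_0$.*

*The matrices can be built in $R^{O(1)}$ operations. Their entries are affine functions of the coefficients of $F$ and $W$. These affine functions have coefficients in $q^{-1}\mathbb Z$ of absolute value at most $(RK)^{O(q)}$.*

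*The vector $v_0$ is independent of the coefficients of $F$ and $W$. It is obtained from $O(Dh)$ integer matrix factorials of dimension at most $2q+2$ and length less than $K$. Its entries have common denominator $\prod_i\kappa_i!$.*

*Proof.* Following the idea of [13], compare $F$ with a sum of pure powers. Set

$$
G=\frac1q\sum_{i=1}^Dy_i^q,\qquad H=F-G.
$$

For $T\subseteq I$ and $k\ge0$, define a linear functional on polynomials $\phi$ by

$$
\lambda_k^T(\phi)=[y^\kappa]\,\phi\,\Lambda_T\,e^GH^k .
$$

Since $H(0)=0$, this functional vanishes for $k\ge K$. Expanding $e^F=e^Ge^H$ gives

$$
[y^\kappa]\,W\Lambda_Ie^F=\sum_{k=0}^{K-1}\frac{\lambda_k^I(W)}{k!}.
\tag{3}
$$

Two relations connect consecutive values of $k$. The first is immediate:

$$
\lambda_k^T(\phi)=\lambda_{k-1}^T(H\phi).
\tag{4}
$$

For the second, note that $[y^\kappa]\,y_i\partial_i\Phi=\kappa_i[y^\kappa]\Phi$ for every series $\Phi$. Apply this to $\Phi=\tilde\phi\,\Lambda_Te^GH^k$, where $\tilde\phi=(1+y_i)\phi$. Let $\chi=1$ if $i\in T$ and $\chi=0$ otherwise. Then

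$$
y_i\partial_iG=y_i^q,\qquad (1+y_i)\,y_i\partial_i\Lambda_T=\chi\,y_i\Lambda_{T\setminus\{i\}} .
$$

The product rule produces the term $\lambda_k^T(y_i^q\tilde\phi)$. Isolating its part of highest degree gives

$$
\begin{aligned}
\lambda_k^T(y_i^{q+1}\phi)={}&\lambda_k^T\big(\kappa_i\tilde\phi-y_i\partial_i\tilde\phi-y_i^q\phi\big)
-\chi\,\lambda_k^{T\setminus\{i\}}(y_i\phi)\\
&-k\,\lambda_{k-1}^T\big(\tilde\phi\;y_i\partial_iH\big).
\end{aligned}
\tag{5}
$$

Let $X_k$ be the vector of all $\lambda_k^T(y^\alpha)$ with $T\subseteq I$ and $|\alpha|\le h$. It has $R-1$ components. For $k\ge1$ they are determined in two groups.

If $|\alpha|\le h-q$, then $\deg(Hy^\alpha)\le h$. Equation (4) expresses the component in terms of $X_{k-1}$.

If $|\alpha|>h-q$, then $|\alpha|>qD$, so some $\alpha_i$ is at least $q+1$. Choose the first such $i$ and write $y^\alpha=y_i^{q+1}\phi$. On the right of (5), the arguments of $\lambda_k$ have degree less than $|\alpha|$. The argument of $\lambda_{k-1}$ has degree at most $|\alpha|\le h$.

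Together, these equations read

$$
X_k=UX_k+(A_0+kA_1)X_{k-1}.
$$

The entries of $A_0$ and $A_1$ are integer combinations of the coefficients of $H$. The matrix $U$ has integer entries of size $O(K+h)$ and depends on neither $k$ nor $F$. It expresses each component through components of strictly lower degree, and its rows vanish except in the top $q$ degrees. Hence $U^{q+1}=0$, and

$$
X_k=(1+U+\dots+U^q)(A_0+kA_1)X_{k-1}.
\tag{6}
$$

To accumulate the sum (3), append one component with $\tau_0=0$ and

$$
\tau_k=k\tau_{k-1}+k\,\lambda_{k-1}^I(W).
\tag{7}
$$

Because $\deg W\le h$, the last term is a linear combination of components of $X_{k-1}$. By induction, $\tau_k=k!\sum_{l<k}\lambda_l^I(W)/l!$, so $\tau_K$ is the required quantity. Equations (6) and (7) define $M_0$ and $M_1$, and the stated properties of their entries follow.

It remains to find $v_0=(X_0,0)$. In one variable $t$, write

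$$
e^{t^q/q}=\sum_mf_mt^m,\qquad e^{t^q/q}\log(1+t)=\sum_mg_mt^m,
$$

with coefficients of negative index equal to zero. The series $e^G\Lambda_T$ factorizes over the variables, so

$$
\lambda_0^T(y^\alpha)=\prod_{i\in T}g_{\kappa_i-\alpha_i}\prod_{i\notin T}f_{\kappa_i-\alpha_i}.
$$

Differentiating the two series gives, for $m\ge1$,

$$
mf_m=f_{m-q},\qquad
mg_m=-(m-1)g_{m-1}+g_{m-q}+g_{m-q-1}+f_{m-1},
$$

with $f_0=1$ and $g_0=0$. Thus the vector

$$
m!\,(f_m,\dots,f_{m-q},g_m,\dots,g_{m-q})
$$

is generated by an integer matrix factorial of dimension $2q+2$ and length $m$. At most $D(h+1)$ values of $m$ are needed, all less than $K$. Since $m!f_m$ and $m!g_m$ are integers, the claim about denominators follows. ∎

## 4. Field Theory Objects as Polynomials

This section shows that the objects of the covariant tensor formalism are of the kinds listed in Section 2. It then converts each of them into a coefficient and proves the theorem.

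### 4.1 Integral Spin Wave Functions

Take $\epsilon_m=\epsilon(p,m)$ to be the spin-1 polarization vectors. The wave function of spin $j$ is built by coupling $j$ copies of them to the largest total spin. For $j=j_1+j_2$ and $m=m_1+m_2$, the Clebsch–Gordan coefficient is

$$
(j_1m_1\,j_2m_2|jm)=\left[\binom{2j_1}{j_1+m_1}\binom{2j_2}{j_2+m_2}\Big/\binom{2j}{j+m}\right]^{1/2}.
\tag{8}
$$

Equation (8) says that the generating polynomials on the right of (2) multiply under this coupling. By induction on $j$, equation (2) with $\rho=0$ and $r=j$ gives

$$
\psi_{j+m}=\epsilon^{\mu_1\dots\mu_j}(p,m).
$$

### 4.2 Half-Integral Spin Wave Functions

Take $u_\pm=u(p,\pm\frac12)$. One more use of (8) shows that (2), with $\rho=1$ and $r=j-\frac12$, generates the Rarita–Schwinger spinors $u^{\mu_1\dots\mu_r}(p,m)$. The coefficients in (8) are real, so conjugate wave functions come from the frame $(\bar u_\pm,\epsilon_m^*)$. The choice $r=0$ gives symmetric multispinors.

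In every case, a single state is recovered with one auxiliary variable:

$$
\binom Na^{1/2}\psi_a=[x^a]\,\Psi(x,1).
\tag{9}
$$

### 4.3 Projection Operators

The spin-$j$ projection operator is the sum over $m$ of a wave function times its conjugate. It is therefore a projector in the sense of Section 2. For fermions, the normalization $1/(2w)$, where $w$ is the mass, is absorbed into the second frame.

The following identity is a coefficient form of the Beta integral behind the completeness of spin coherent states.

**Lemma 2.** *For any two frames,*

$$
P=(N+1)\,[x^N\xi^{N+1}]\,\log(1+\xi)\;\Psi(1+\xi,-x)\otimes\Psi'(x,1).
\tag{10}
$$

*Proof.* By (2), the tensor $\psi_b\otimes\psi'_a$ occurs in $\Psi(1+\xi,-x)\otimes\Psi'(x,1)$ with the factor

$$
\binom Nb^{1/2}\binom Na^{1/2}(-1)^{N-b}(1+\xi)^b\,x^{N-b+a}.
$$

Extracting $x^N$ forces $a=b$. For $0\le b\le N$,

$$
[\xi^{N+1}](1+\xi)^b\log(1+\xi)
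=\frac{d}{d\eta}\binom{b+\eta}{N+1}\bigg|_{\eta=0}
=(-1)^{N-b}\frac{b!\,(N-b)!}{(N+1)!}.
\tag{11}
$$

Each $\psi_b\otimes\psi'_b$ therefore receives the weight $1/(N+1)$. ∎

### 4.4 Dirac Matrices and Orbital Angular Momentum Tensors

The matrices $\gamma^\mu$, $\gamma^5$ and $\sigma^{\mu\nu}$, the metric and the Levi-Civita tensor are small tensors. So are the explicit off-shell projectors of spin $\frac12$, $1$ and $\frac32$. Scalar factors, such as Breit–Wigner functions, are small tensors without indices.

Up to normalization, the orbital tensor $L^{(\ell)}$ is the spin-$\ell$ projector contracted with $\ell$ copies of the relative momentum. It consists of one projector, one tensor power and one bundle.

### 4.5 Complete Amplitudes

*Proof of the theorem.* Substitute (9) for every wave function and (10) for every projector, with new variables each time. Contraction is multilinear, so all coefficient extractions can be moved outside.

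Inside, each symmetric set of indices now carries a tensor power of a single vector or spinor. The arguments of $\Psi$ in (9) and (10) are affine in the variables, so the components of these vectors and spinors have degree at most 2.

A bundle $b$ of multiplicity $k_b$ therefore contributes $Q_b^{k_b}$. Here $Q_b$ is its bilinear form evaluated on the two vectors or spinors that it joins, and $\deg Q_b\le4$. The small tensors have at most $4n$ indices in total. Contracting them gives a polynomial $W$ with $\deg W\le8n$.

Introduce one variable $t_b$ for each bundle and use $Q_b^{k_b}=k_b!\,[t_b^{k_b}]e^{t_bQ_b}$. The result is

$$
\hat{\mathcal A}=c\,[y^\kappa]\,W\Lambda_I\,e^F,\qquad
F=\sum_bt_bQ_b,\qquad
c=\prod_{\text{projectors}}(N+1)\prod_bk_b!\,.
\tag{12}
$$

The variables $y$ and exponents $\kappa$ are listed in Table 1. The set $I$ consists of the variables $\xi$.

| Ingredient | Variables | Exponents extracted | Logarithm |
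|---|---|---|---|
| wave function $\psi_a$ | $x$ | $a$ | none |
| projector | $x,\ \xi$ | $N,\ N+1$ | $\log(1+\xi)$ |
| bundle $b$ | $t_b$ | $k_b$ | none |
| tensor power or small tensor | none | none | none |

*Table 1. The variables in (12).*

A diagram with no variables is given a dummy one with exponent zero. Then $1\le D\le2n$, $|I|\le n$ and $|\kappa|\le n(4J+1)$. Also $F(0)=0$ and $\deg F\le5$. Lemma 1 applies with

$$
q=5,\qquad h\le10n+5,\qquad R\le2^{13n+5},\qquad K=O(nJ).
\tag{13}
$$

The polynomial $W$ is a sum over at most $4^{4n}$ index values and has at most $2^{10n}$ coefficients. Hence $W$, $F$, $M_0$ and $M_1$ can all be formed in $2^{O(n)}$ operations.

What remains is one matrix factorial of dimension $R$, together with $n^{O(1)}$ matrix factorials of bounded dimension. The latter give $v_0$, $c$, $K!$ and the binomial normalizations. Parts (a) and (b) now follow from (F1) and (F2).

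For (c), leave the variable $x$ of the chosen wave function unextracted and treat it as an indeterminate in the coefficients of $F$ and $W$. The entries of $M_0$ and $M_1$ are then polynomials of degree $O(n)$ in $x$, and (F3) applies. By (9), the coefficient of $x^a$ in the result is $\hat{\mathcal A}$ for the state $a$.

For (d), replace each $\sqrt{d_i}$ by a symbol whose square is $d_i$. Multiplication by an integer combination of products of these symbols is an integer matrix of dimension $2^s$. The coefficients of $F$ and $W$ are polynomials of degree $O(n)$ in the data.

After multiplication by a common factor $5\delta^{O(n)}$, each $M(k)$ thus becomes an integer matrix of dimension $2^sR$ with entries of $(n+s)^{O(1)}B$ bits. Fact (F4) gives the stated bound. The vector $v_0$, the factorials and the $K$th power of the common factor are computed within the same bound. ∎

For rational four-momenta of massive particles, the canonical frames involve only the radicals $i$, $\sqrt2$ and the masses $w=\sqrt{p^2}$, apart from the overall spinor normalizations $\sqrt{E+w}$. Part (d) then applies with $s=O(n)$.

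## 5. Example Applications

The first two examples check the representation (10) against known angular distributions. The others show where the theorem improves on earlier methods.

### 5.1 $\pi\pi\to X(j)\to\pi\pi$

For a resonance of integral spin $j$, the amplitude is $\mathcal A=p^{\otimes j}\cdot P^{(j)}\cdot p'^{\otimes j}$, where $p$ and $p'$ are the relative momenta. In the rest frame, take

$$
\vec\epsilon_\pm=\mp\tfrac1{\sqrt2}(1,\pm i,0),\qquad \vec\epsilon_0=\vec p=(0,0,1),\qquad \vec p\,'=(\sin\theta,0,\cos\theta).
$$

Up to metric signs, which cancel, the two bundles give $-\sqrt2\,x(1+\xi)$ and $\Theta(x)/\sqrt2$, where

$$
\Theta(x)=(1-x^2)\sin\theta+2x\cos\theta .
$$

Equations (10) and (11) yield

$$
\mathcal A=\binom{2j}{j}^{-1}[x^j]\,\Theta(x)^j
=2^j\binom{2j}{j}^{-1}P_j(\cos\theta).
\tag{14}
$$

The last step is Laplace's integral for the Legendre polynomial $P_j$. For $j=2$, this is the familiar $\cos^2\theta-\frac13$.

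### 5.2 $\pi p\to\Delta\to\pi p$

For a baryon resonance of spin $j=r+\frac12$, consider

$$
\mathcal M=\bar u(p_f,m_f)\;p_f^{\otimes r}\cdot P^{(j)}\cdot p_i^{\otimes r}\;u(p_i,m_i).
$$

Work in the center-of-mass frame, with $\vec p_f$ along the $z$ axis and $\vec p_i$ at angle $\theta$ in the $xz$ plane. The resonance spinors have only upper components. Each proton therefore contributes $z_1$ or $z_2$, according to its spin projection, times a common constant.

Since $\binom{2r+1}{r}=\binom{2r+1}{r+1}$, equations (10) and (11) give

$$
\mathcal M\propto[x^{\,r+m_f-m_i}]\,\Theta(x)^r ,
$$

with a constant that does not depend on $m_i$ or $m_f$. For the $\Delta(1232)$, $r=1$ and the four amplitudes are proportional to $2\cos\theta$, $2\cos\theta$, $\sin\theta$ and $-\sin\theta$. Their squares sum to $2(1+3\cos^2\theta)$, in agreement with [3].

### 5.3 $X(j)\to Y_1(j_1)\,Y_2(j_2)\to4\pi$

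Let $Y_1Y_2$ have total spin $S$ and orbital angular momentum $\ell$, and let each $Y_i$ decay to two pions. When $j+\ell+S$ and $S+j_1+j_2$ are even, the covariant amplitude has the form [8]

$$
\mathcal A=\epsilon_{\alpha}{}^{\gamma}(m)\;L^{(\ell)\alpha\beta}\;P^{(S)}_{\beta\gamma;\alpha'\gamma'}\;L^{(j_1)\alpha'\beta'}\;L^{(j_2)\gamma'}{}_{\beta'} .
$$

Each Greek letter here denotes a bundle, whose multiplicity is fixed by the ranks. An odd sum requires one additional Levi-Civita tensor and one momentum. The pure-spin amplitudes of [8] apply a linear map to every index of a daughter's wave function, which only changes its frame.

When all five angular momenta are of order $J$, the sum over the two daughter helicities has about $J^2$ terms. The diagram has size 17 for all values of the spins, so the theorem evaluates it in $O(\sqrt J\log J)$ operations.

### 5.4 Spin Sums and Recoupling Coefficients

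Consider the sum of $\mathcal A\mathcal B^*$ over the spin projections of the external massive particles, where $\mathcal A$ and $\mathcal B$ are diagrams. The sum replaces each pair of external wave functions by one projector. The result is a single diagram whose size is at most the sum of the two sizes. Unpolarized intensities, including interference between different cascades, therefore obey the same bounds. The individual helicity amplitudes need not be computed.

Recoupling coefficients are also diagrams. Given a trivalent graph, place on each edge a projector with $r=0$, $\rho=2j$ and the two-component frames $u(z)=(z_1,z_2)$ and $u'(z)=(z_2,-z_1)$. At each vertex, join the three edges pairwise by bundles carrying the antisymmetric form.

This is Penrose's evaluation of the graph. It differs from the Wigner symbol by a known sign and the square root of a ratio of factorials [10,11]. Part (d), with $s=0$, gives the following.

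**Corollary.** *Every fixed type of $3nj$ symbol, with all spins at most $J$, can be computed exactly as a signed square root of a rational number in $O(J\log^3J)$ bit operations.*

Existing exact programs for the $3j$, $6j$ and $9j$ symbols evaluate Racah sums term by term [17,18]. Product trees already give nearly linear time for single hypergeometric sums, and for the fixed rays treated in [11]. The corollary covers every fixed graph with independently varying spins.

## 6. Discussion

For a fixed diagram, two of the bounds are optimal up to logarithmic factors. The output in part (c) can contain $2J+1$ numbers. For part (d), take $\theta=0$ in Section 5.1 and rescale $\vec p$ by a $B$-bit integer. The numerator of the amplitude then has $\Omega(JB)$ bits.

Part (b) brings every fixed diagram down to the cost that (F2) gives for a single factorial or Legendre polynomial. No matching lower bound is proved for it.

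The exponential dependence on $n$ is needed for the class of diagrams defined here. Small tensors can count the solutions of a 3-SAT formula with $m$ clauses in a diagram of size $O(m)$, using one tensor per clause and additional tensors to copy the variables. A factor $2^{o(n)}$ in part (d) would therefore contradict the exponential time hypothesis [19].

No attempt has been made to minimize the matrix dimension. For the cascade of Section 5.3, Lemma 1 gives $R=1+2^4\binom{113}{18}$, so helicity sums remain the practical choice for current analyses. The results concern exact arithmetic, and floating-point stability is not claimed.

An off-shell propagator that is not a sum over $2j+1$ states is covered only at bounded rank. Closed cycles of indices are allowed, but integrals over loop momenta, which also lie outside the scope of [3], are not treated.
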